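\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Err}{Err}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\title{Nonabelian Cohen--Lenstra Heuristics in the Defining Characteristic}
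\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonabelian Cohen--Lenstra heuristics predict the average number of unramified $H$-extensions of a global field in a family. Over $\F_q(t)$, Hurwitz spaces confirm the prediction when $q$ is prime to $|H|$ and large in terms of $H$. We prove cases in which both conditions fail. The fields are the splitting fields of $y^{Q-1}=a(t)$, for $Q$ a power of $q$, and $H$ is the group of $\F_Q$-points of a graded unipotent group whose weights are less than the characteristic $p$. We obtain the predicted moment, with a power saving, for every $q$ once $Q$ is large in terms of the weights and the dimension. As $Q\to\infty$ with $q$ fixed, we determine the whole distribution of the corresponding nonabelian quotient of the $p$-class tower group. The proof identifies unramified extensions with fixed points on a nilmanifold over $\F_q((1/t))$.
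\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. For $p$ odd, Cohen and Lenstra \cite{CL84} conjectured that a finite abelian $p$-group occurs as the $p$-class group of an imaginary quadratic field $K$ with frequency inversely proportional to its number of automorphisms. Boston, Bush, and Hajir \cite{BBH17} extended this to the Galois group $G_K$ of the maximal unramified pro-$p$ extension of $K$. Boston and Wood \cite{BW17} showed that the conjectured distribution is characterized by the following moments.

\begin{conjecture}[\cite{BBH17,BW17}]\label{C:BBH}
Let $H$ be a finite $p$-group, $p$ odd, with an action of $\Gamma=\mathbb{Z}/2\mathbb{Z}$ that inverts a generating set. As $K$ ranges over imaginary quadratic fields, the average size of the set $\Sur_\Gamma(G_K,H)$ of $\Gamma$-equivariant surjections is $1$.
\end{conjecture}

There are now versions for any finite group $\Gamma$ \cite{LWZB24,LW25,SW26}. For $\Gamma$-extensions with a single place at infinity, and away from roots of unity, the predicted moment is again $1$. Most of the evidence comes from $\F_q(t)$. Building on Ellenberg, Venkatesh, and Westerland \cite{EVW16}, Boston and Wood obtained moments in the limit $q\to\infty$. Landesman and Levy \cite{LL24,LL25} have since obtained them for fixed $q$ that is large in terms of $H$ and $\Gamma$.

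These theorems count points on Hurwitz spaces, and they share two limitations. First, $|H|$ must be prime to $q$, since the cohomology of the spaces is computed in characteristic $0$. Boston and Wood single out the case $(q,|H|)>1$ at the end of their introduction. For class groups in that case, Cais, Ellenberg, and Zureick-Brown \cite{CEZB13} give heuristics, and Achter and Pries \cite{AP11} compute the relevant monodromy for hyperelliptic curves. Second, $q$ must be large enough to outweigh Betti numbers that grow with $H$, so no single $q$ gives enough moments to determine a distribution. Smith's method \cite{Smi22} does give whole distributions, but it concerns primes dividing the degree of the extension.

In this paper, we compute nonabelian moments for $p$-groups in characteristic $p$, with $|H|$ as large a power of $q$ as we like. Let $q$ be a power of $p$ and $Q$ a power of $q$. For $n$ prime to $Q-1$, let $E_n$ be the set of monic squarefree $a\in\F_q[t]$ of degree $n$, and put
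$$
K_a=\F_Q(t)(y),\qquad y^{Q-1}=a .
$$
This field is Galois over $\F_q(t)$ with group $\Gamma=\F_Q^\times\rtimes\Gal(\F_Q/\F_q)$, where $\zeta\in\F_Q^\times$ sends $y$ to $\zeta^{-1}y$. It has one place over $\infty$. When $Q=q$, it is a cyclic Kummer extension of degree $q-1$. Let $G_a$ be the Galois group of the maximal unramified pro-$p$ extension of $K_a$ that is split completely over $\infty$. It carries an action of $\Gamma$ (see Section~\ref{S:back}).

Fix a positive integer $c<p$. By a \emph{graded Lie algebra} we mean a finite dimensional Lie algebra $\fu=\fu_1\oplus\dots\oplus\fu_c$ over $\F_q$ with $[\fu_i,\fu_j]\subset\fu_{i+j}$, where $\fu_j=0$ for $j>c$. We call $j$ the \emph{weight} of $\fu_j$, and homomorphisms preserve weights. For a commutative $\F_q$-algebra $B$, the Baker--Campbell--Hausdorff formula makes $\fu\otimes B$ into a group $U(B)$. Each $x\in B$ gives an endomorphism $\delta_x$ of $U(B)$, which is multiplication by $x^j$ in weight $j$. Then $\Gamma$ acts on the finite $p$-group $U(\F_Q)$, with $\zeta$ acting by $\delta_\zeta$.

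\begin{theorem}[Moments]\label{T:mom}
There is a constant $C$, depending only on $c$, with the following property. Let $\fu$ be a graded Lie algebra of dimension at most $d$, where $d\geq1$. If $Q\geq Cd^4$, and $n\geq Q^3$ is prime to $Q-1$, then
$$
\left|\frac{\sum_{a\in E_n}|\Sur_\Gamma(G_a,U(\F_Q))|}{\#E_n}-1\right|\leq q^{-n/(CdQ)} .
$$
\end{theorem}

So with $q$ and $Q$ both fixed, the moment tends to exactly $1$ as $n\to\infty$. For example, we may take $Q=q=p$. We then get moments for cyclic extensions of degree $p-1$ of $\F_p(t)$, and for groups of order $p^d$ with $d$ up to a constant times $p^{1/4}$.

The group $G_a$ has a largest quotient of the form $U(\F_Q)$, and we write $\fl_a$ for its graded Lie algebra (Proposition~\ref{P:la}). The abelianization of $\fl_a$ records $c$ eigenspaces of the class group modulo $p$. For any $\fu$, let $g_j$ and $r_j$ be the dimensions of the weight $j$ parts of $H_1(\fu,\F_q)$ and $H_2(\fu,\F_q)$. These count the generators and relations of weight $j$ in a minimal presentation. Define
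$$
\mu(\fu)=\frac{1}{|\Aut(\fu)|}\prod_{j=1}^c\prod_{i\geq1}\left(1-q^{r_j-g_j-i}\right).
$$

\begin{theorem}[Distribution]\label{T:dist}
There are constants $\gamma=\gamma(c)>0$ and $Q_0=Q_0(c,d)$ with the following property. If $\dim\fu\leq d$ and $Q\geq Q_0$, and $n\geq Q^3$ is prime to $Q-1$, then
$$
\left|\frac{\#\{a\in E_n\mid\fl_a\simeq\fu\}}{\#E_n}-\mu(\fu)\right|\leq q^{-\gamma\sqrt Q}.
$$
For each fixed $q$, the function $\mu$ is a probability measure, and the distribution of $\fl_a$ converges to $\mu$ as $Q\to\infty$, uniformly in such $n$.
\end{theorem}

The measure $\mu$ is supported on the algebras with $r_j\leq g_j$ for all $j\leq c$, which play the part of the Schur $\sigma$-ancestor groups of \cite{BBH17}. It sees more than the class group. For instance, when $c=2$ and $(g_1,g_2)=(2,1)$, there are two possible algebras, and the nonabelian one has conditional probability $1/q$.

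We deduce Theorem~\ref{T:dist} from Theorem~\ref{T:mom} in Section~\ref{S:dist}. In Section~\ref{S:trans}, we use Lang's isogeny \cite{Lan56} to identify the equivariant maps $G_a\to U(\F_Q)$ with the fixed points of $u\mapsto\delta_a(u^{(Q)})$ on the compact nilmanifold
$$
U(\F_q[t])\backslash U(\F_q((1/t))).
$$
In Section~\ref{S:weyl}, we count these fixed points on average over $a$. For fixed $u$, the map $a\mapsto\delta_a(u^{(Q)})$ is a polynomial sequence, and we need its distribution at a scale that is a power of the number of $a$. We are guided by the theorems of Leibman \cite{Lei05} and Green and Tao \cite{GT12} that only horizontal characters obstruct equidistribution on a real nilmanifold, although we do not use them. Our tools are Weyl differencing and the analytic rank of Gowers and Wolf \cite{GW11}. The main new steps are Proposition~\ref{P:degen}, which shows that points near a proper subtorus rarely give surjections, and Proposition~\ref{P:lie}, which extracts cancellation from a nonzero commutator.

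We close with the limits of these results. We prove no new case of Conjecture~\ref{C:BBH} or of its function field analog for quadratic fields, which would require $Q=3$. Our method needs the number of coefficients of $a$ to be much larger than the number of equations defining a fixed point. This is why the weights and the dimension must be small compared to $Q$, and why, for fixed $Q$, we determine the distribution only up to the error in Theorem~\ref{T:dist}. The hypothesis $c<p$ is used in the Lazard correspondence and in Weyl differencing.

\section{Background on class towers of Kummer extensions}\label{S:back}

We assume throughout that $Q>c+1$ and that $n$ is prime to $Q-1$. Let $A=\F_q[t]$, let $k=\F_q(t)$, and let $k_\infty=\F_q((1/t))$. Fix separable closures $k^s\subset k_\infty^s$, and let $D_\infty\subset\Gal(k^s/k)$ be the resulting decomposition group.

The place $\infty$ is inert in $\F_Q(t)$ and then totally ramified in $K_a$, so $D_\infty$ surjects onto $\Gamma$. The extension of $K_a$ with group $G_a$ is Galois over $k$ and is split completely over $\infty$. Hence the image of $D_\infty$ in its Galois group over $k$ is a complement to $G_a$, isomorphic to $\Gamma$. Conjugation by this complement is our action of $\Gamma$ on $G_a$.

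\begin{lemma}\label{L:lazard}
The $\Gamma$-stable subgroups of $U(\F_Q)$ are the groups $U'(\F_Q)$, for $\fu'$ a graded subalgebra of $\fu$. For any two graded Lie algebras, $\Hom_\Gamma(U(\F_Q),U'(\F_Q))=\Hom(\fu,\fu')$.
\end{lemma}

\begin{proof}
Since $c<p$, the Lazard correspondence \cite[Chapter 10]{Khu98} identifies subgroups and homomorphisms of these groups with subalgebras and homomorphisms of the underlying Lie algebras over $\F_p$. Let $M_j$ be $\F_Q$, with $\zeta$ acting by $\zeta^j$ and $\Gal(\F_Q/\F_q)$ acting as usual. Then $\fu\otimes\F_Q=\bigoplus_j\fu_j\otimes_{\F_q}M_j$.

The characters of $\F_Q^\times$ in $M_j\otimes_{\F_p}\bar\F_p$ are $\zeta\mapsto\zeta^{jp^i}$ for $1\leq p^i<Q$. As $j\leq c<p$, all the integers $jp^i$ are distinct and lie in $[1,Q-1]$. So $M_1,\dots,M_c$ are irreducible and pairwise nonisomorphic over $\F_p[\F_Q^\times]$, each with endomorphism field $\F_Q$. Over $\F_p[\Gamma]$ the endomorphism field is $\F_q$. Both statements now follow from Schur's lemma.
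\end{proof}

\begin{proposition}\label{P:la}
There is a graded Lie algebra $\fl_a$, with associated group $L_a$, and an equivariant surjection $G_a\to L_a(\F_Q)$ through which every equivariant map $G_a\to U(\F_Q)$ factors. In particular, $\Sur_\Gamma(G_a,U(\F_Q))=\Sur(\fl_a,\fu)$.
\end{proposition}

\begin{proof}
By class field theory $G_a$ is finitely generated, so its largest quotient of exponent $p$ and nilpotency class at most $c$ is finite. Thus only finitely many subgroups are kernels of equivariant maps to groups $U(\F_Q)$. Take one map with each kernel and form their product. By Lemma~\ref{L:lazard}, its image has the required form.
\end{proof}

\section{From moments to the distribution}\label{S:dist}

We use inclusion-exclusion over central extensions. This is an explicit instance of the inversion of moments developed by Sawin and Wood \cite{SW22}. We write $\E_a$ for the average over $a\in E_n$.

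\begin{proof}[Proof of Theorem~\ref{T:dist}, assuming Theorem~\ref{T:mom}]
For $\phi\in\Sur(\fl_a,\fu)$, let $x_j=x_j(\phi)$ be the dimension of the weight $j$ part of $\ker\phi/[\fl_a,\ker\phi]$. Since $\fl_a$ is nilpotent, $\phi$ is an isomorphism if and only if every $x_j$ is $0$.

Put $t_e(x)=q^{e(e-1)/2}\binom{x}{e}_q$. The $q$-binomial theorem gives $\sum_e(-1)^et_e(x)=\mathbf 1_{x=0}$. The ratio $t_{e+1}(x)/t_e(x)=(q^x-q^e)/(q^{e+1}-1)$ decreases for $0\leq e\leq x$, so the terms are unimodal. Bounding either the initial segment or the tail of the alternating sum, we get for $m\geq1$
\begin{equation}\label{E:bonf}
\Big|\mathbf 1_{x=0}-\sum_{e<m}(-1)^et_e(x)\Big|\leq t_m(x).
\end{equation}

Let $Z$ be a graded vector space of dimension $e_j$ in weight $j$. Each graded $2$-cocycle $\omega\in Z^2(\fu,Z)$ gives a central extension $\fe_\omega=\fu\oplus Z$. A choice of $\omega$ and of a surjection $\fl_a\to\fe_\omega$ is the same as a choice of $\phi\in\Sur(\fl_a,\fu)$ and of a graded linear map $\fl_a\to Z$ that kills $[\fl_a,\ker\phi]$ and is surjective on $\ker\phi$. Therefore
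$$
\sum_\omega|\Sur(\fl_a,\fe_\omega)|=|C^1(\fu,Z)|\sum_\phi\prod_j|\GL_{e_j}(\F_q)|\binom{x_j}{e_j}_q,
$$
where $C^1(\fu,Z)$ is the space of graded linear maps $\fu\to Z$. Also
$$
\frac{|Z^2(\fu,Z)|}{|C^1(\fu,Z)|}=\frac{|H^2(\fu,Z)|}{|H^1(\fu,Z)|}=\prod_jq^{e_j(r_j-g_j)} .
$$

Take $m$ as large as possible with $C(d+cm)^4\leq Q$. If all $e_j\leq m$, then Theorem~\ref{T:mom} applies to each $\fe_\omega$ with error at most $q^{-Q}$, and so
$$
\E_a\sum_\phi\prod_jt_{e_j}(x_j)=(1+O(q^{-Q}))\prod_j\tau_j(e_j),
\qquad \tau_j(e)=\frac{q^{e(r_j-g_j)}}{\prod_{i=1}^e(q^i-1)} .
$$
We have $\tau_j(e)\leq4q^{ed^2-e^2/2}$, and Euler's identity gives $\sum_e(-1)^e\tau_j(e)=\prod_{i\geq1}(1-q^{r_j-g_j-i})$. Apply \eqref{E:bonf} to the factors of $\prod_j\mathbf 1_{x_j=0}$ one at a time. The result is
$$
\E_a\sum_\phi\prod_j\mathbf 1_{x_j=0}=|\Aut(\fu)|\,\mu(\fu)+O\big(q^{O_{c,d}(1)}(q^{md^2-m^2/2}+q^{-Q})\big).
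$$
The left side is $|\Aut(\fu)|$ times the proportion of $a$ with $\fl_a\simeq\fu$. Since $m\gg_cQ^{1/4}$ for large $Q$, this proves the estimate.

Finally, Theorem~\ref{T:mom} for one dimensional algebras bounds the average of $q^{g_j(\fl_a)}$ by $3$. For fixed $q$, there are finitely many graded Lie algebras with given $g_1,\dots,g_c$. So no mass escapes as $Q\to\infty$, and $\mu$ has total mass $1$.
\end{proof}

\section{Moments as a fixed point counting problem}\label{S:trans}

Extend $\deg$ to $k_\infty$, with $\deg0=-\infty$. The degree of a vector is the largest degree of an entry. Let $\fm=\{x\in k_\infty\mid\deg x<0\}$, and write $\{x\}$ for the $\fm$-component of $x\in k_\infty=A\oplus\fm$. Let $A_{<m}$ be the space of polynomials of degree less than $m$.

For $z\in U(B)$, let $z^{(Q)}$ be obtained by raising the coordinates of $z$, in an $\F_q$-basis of $\fu$, to the $Q$th power. For $a\in A$, we have a group endomorphism
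$$
F_a(z)=\delta_a(z^{(Q)})
$$
of $U(k_\infty^s)$. It preserves $U(A)$ and $U(k_\infty)$.

\begin{proposition}\label{P:lang}
For $a\in E_n$, there is a bijection, functorial in $\fu$, between $\Hom_\Gamma(G_a,U(\F_Q))$ and the set of fixed points of $F_a$ on $U(A)\backslash U(k_\infty)$.
\end{proposition}

\begin{proof}
We have $\delta_yF_a(z)=(\delta_yz)^{(Q)}$. So the group of elements of $U(k^s)$ fixed by $F_a$ is $\cH=\delta_y^{-1}U(\F_Q)$, and $\delta_y$ carries the Galois action on $\cH$ to our action of $\Gamma$ on $U(\F_Q)$. Since $\Gal(k^s/k)=\Gal(k^s/K_a)D_\infty$, restriction identifies $\Hom_\Gamma(G_a,U(\F_Q))$ with the set of continuous cocycles $\rho\colon\Gal(k^s/k)\to\cH$ that are trivial on $D_\infty$ and unramified over $K_a$.

Let $U(A)u$ be a fixed point, so that $b=uF_a(u)^{-1}\in U(A)$. Then $x=\delta_y(u)$ satisfies $x(x^{(Q)})^{-1}=\delta_y(b)$. Weight by weight, each coordinate of $x$ solves an equation $X-X^Q=f$, where $f$ is a polynomial over $A[y]$ in the coordinates of lower weight. So the coordinates of $x$ are integral over $A$, and generate an extension of $K_a$ unramified at all finite places. Hence $\rho(g)=u^{-1}g(u)$ is a cocycle of the required kind. It depends only on $U(A)u$.

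As $a$ is squarefree and $c<Q-1$, we have
\begin{equation}\label{E:int}
v\in U(k)\text{ and }\delta_y(v)\text{ integral over }A\quad\Longrightarrow\quad v\in U(A).
\end{equation}
If $u$ and $u'$ give the same cocycle, then \eqref{E:int} applies to $u'u^{-1}$. This proves injectivity.

Conversely, let $\rho$ be such a cocycle. It factors through $\Gal(L/k)$ for a finite Galois extension $L/k$ that contains $K_a$ and is unramified over it. Let $B$ be the integral closure of $A$ in $L$. Since $L/k$ is tame, $B$ has an element of trace $1$, so $H^1(\Gal(L/k),M)=0$ for every $B$-module $M$ with a semilinear action. The group $\delta_y^{-1}U(B)$ contains $\cH$, and has a central filtration whose quotients are the modules $\fu_j\otimes y^{-j}B$. So $\rho(g)=u^{-1}g(u)$ for some $u\in\delta_y^{-1}U(B)$. Then $uF_a(u)^{-1}$ is Galois invariant, and lies in $U(A)$ by \eqref{E:int}. Since $\rho$ is trivial on $D_\infty$, we have $u\in U(k_\infty)$.
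\end{proof}

Next we replace the nilmanifold by a finite set. Put
$$
N=\frac n{Q-1},\qquad N_j=\lfloor jN\rfloor,\qquad O_j=t^{-N_j}\fm,\qquad T_j=\bigoplus_{i=1}^{N_j}\F_q\,t^{-i} .
$$
Then $k_\infty=A\oplus T_j\oplus O_j$. For $1\leq j\leq c$, the number $jN$ is not an integer, and $O_j=\{x\mid\deg x<-jN\}$. Hence $U_0=\bigoplus_j\fu_j\otimes O_j$ is a subgroup of $U(\fm)$. For $x\neq0$ and $\deg a=n$, we have
\begin{equation}\label{E:contract}
\deg(a^jx^Q)=\deg x+(Q-1)(\deg x+jN).
\end{equation}
So whenever $\deg a\leq n$, the map $x\mapsto a^jx^Q$ is a contraction of $O_j$, and $F_a(U_0)\subset U_0$. Let $T=T(\fu)=\bigoplus_j\fu_j\otimes T_j$. Write $\fu^{(s)}$ for the lower central series, with $\fu^{(1)}=\fu$.

\begin{lemma}\label{L:factor}
Each $g\in U(k_\infty)$ is uniquely a product $vuw$ with $v\in U(A)$, $u\in T$, and $w\in U_0$. The element $\red(g):=u$ is a polynomial function of $g$ over $\F_q$. Its terms of degree $s$ take values in $\fu^{(s)}\otimes k_\infty$. Its weight $j$ part is homogeneous of degree $j$, when the weight $i$ part of $g$ is given degree $i$.
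\end{lemma}

\begin{proof}
The weight $j$ part of $vuw$ is $v_j+u_j+w_j$ plus a Lie polynomial in the parts of lower weight. So we can solve for $v_j,u_j,w_j$ recursively. The solution is a linear combination of expressions built from the $g_i$ by Lie brackets and the $\F_q$-linear projections of $k_\infty$ onto $A$, $T_j$, and $O_j$.
\end{proof}

The same recursion works after extending scalars from $\F_q$ to any commutative $\F_q$-algebra. It also shows that $v=1$ when $g\in U(\fm)$, so that $T$ is identified with $U(\fm)/U_0$.

We say that $a$ \emph{fixes} $u\in T$ if $\red(F_au)=u$. Let $T^*\subset T$ be the set of $u$ such that $\lambda(u_j)\neq0$ in $T_j$, for every $j$ and every nonzero linear form $\lambda$ on $\fu_j/[\fu,\fu]_j$.

\begin{theorem}\label{T:trans}
For $a\in E_n$, the number of $u\in T^*$ fixed by $a$ is $|\Sur_\Gamma(G_a,U(\F_Q))|$.
\end{theorem}

\begin{proof}
Let $u\in T$ and write $F_a(u)=v\red(F_au)w$. For $w'\in U_0$, Lemma~\ref{L:factor} shows that the coset $U(A)uw'$ is fixed by $F_a$ if and only if $a$ fixes $u$ and $wF_a(w')=w'$. By \eqref{E:contract}, the last equation has exactly one solution $w'\in U_0$, found weight by weight. With Proposition~\ref{P:lang}, this gives a functorial bijection between the $u\in T$ fixed by $a$ and $\Hom_\Gamma(G_a,U(\F_Q))$.

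By Lemma~\ref{L:lazard}, the image of a homomorphism comes from a graded subalgebra of $\fu$. This subalgebra is proper if and only if it is killed by one of the forms $\lambda$. By functoriality, it is killed by $\lambda$ if and only if $\lambda(u_j)=0$.
\end{proof}

\section{Applying Weyl differencing to the fixed point counting problem}\label{S:weyl}

For $u\in T(\fu)$, let $\nu(u)$ be the proportion of $a\in E_n$ that fix $u$. By Theorem~\ref{T:trans}, the moment in Theorem~\ref{T:mom} is $\sum_{u\in T^*}\nu(u)$. We will show that $\nu$ is close to the uniform measure on $T^*$. Implied constants in this section depend only on $c$.

\subsection{Exponential sums}

Fix a nontrivial additive character $\psi$ of $\F_q$, and let $\Res x$ be the coefficient of $t^{-1}$ in $x\in k_\infty$. For a $j$-linear form $B$ on finite dimensional $\F_q$-spaces, with $j\geq2$, the \emph{analytic rank} \cite{GW11} is defined by
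$$
q^{-\rk B}=\E\,\psi(B(h_1,\dots,h_j))=\operatorname{Prob}\big(B(h_1,\dots,h_{j-1},\cdot)=0\big).
$$
The second expression shows that restricting a variable to a subspace cannot increase the rank. Lovett \cite{Lov19} proved that $\rk(B+B')\leq\rk B+\rk B'$.

If $P$ is a polynomial of degree at most $j$ on an affine space, its \emph{top form} is the $j$-linear form $B(h_1,\dots,h_j)=\Delta_{h_1}\cdots\Delta_{h_j}P$. For $j\geq2$, Weyl differencing gives $|\E\,\psi(P)|^{2^{j-1}}\leq q^{-\rk B}$. For $\theta\in k_\infty$, put $B_\theta(h_1,\dots,h_j)=\Res(\theta h_1\cdots h_j)$. The top form of $a\mapsto\Res(\theta a^j)$ is $j!B_\theta$, and $j!\neq0$ in $\F_q$ for $j\leq c$.

The next lemma is a form of Weyl's inequality, usually proved with Davenport's shrinking lemma \cite{Dav05}.

\begin{lemma}\label{L:shrink}
Let $2\leq j\leq c$. Suppose that $B_\theta$ has rank at most an integer $R$ on $A_{<\kappa}$. Put $D=(j-1)(R+1)$, and suppose $\kappa>2D$. Then there is a nonzero $g\in A$ with $\deg g\leq D$ and $\deg\{g\theta\}<-j\kappa+2D$.
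\end{lemma}

\begin{proof}
For $i<j$, restrict $h_i$ to $t^{\sigma_i}A_{<R+1}$, where $0\leq\sigma_i\leq\kappa-R-1$. With probability at least $q^{-R}$, we have $\deg\{\theta h_1\cdots h_{j-1}\}<-\kappa$. The probability that some $h_i$ is $0$ is at most $(j-1)q^{-R-1}<q^{-R}$. So for each $0\leq\sigma\leq(j-1)\kappa-D$, there is a nonzero $g_\sigma$ of degree at most $D$ with $\deg\{g_\sigma t^\sigma\theta\}<-\kappa$.

We claim $g_0$ works. If not, then $\deg\{g_0\theta\}=-m$ with $\kappa<m\leq j\kappa-2D$. Take $\sigma=m-\kappa+D$. Then $g_\sigma t^\sigma\{g_0\theta\}$ has degree in $[D-\kappa,2D-\kappa]$, and $g_0\{g_\sigma t^\sigma\theta\}$ has degree less than $D-\kappa$. These are distinct elements of $\fm$ that are congruent modulo $A$, which is impossible.
\end{proof}

Given $j$, call $\theta$ \emph{$\Lambda$-major} if there is a nonzero $g\in A$ with
$$
\deg g\leq\Lambda\quad\text{and}\quad\deg\{g\theta\}<-jn+\Lambda .
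$$
Call a $j$-linear form on $A_{<n}$ \emph{$R$-biased} if it is the top form of a polynomial $P$ of degree at most $j$ on $t^n+A_{<n}$ with $|\E_a\psi(P(a))|\geq q^{-R}$. Put $C_1=2^{c+4}c$.

\begin{lemma}\label{L:weyl}
Let $1\leq j\leq c$, and let $R$ be an integer with $1\leq R<n/C_1$.
\begin{enumerate}
\item If $j\geq2$ and $B$ is $R$-biased, then $\rk B\leq C_1R$.
\item If $j!B_\theta$ is $R$-biased, then $\theta$ is $C_1R$-major.
\item If $j\geq2$ and both $B$ and $B+j!B_\theta$ are $R$-biased, then $\theta$ is $C_1R$-major.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|\E_a\psi(P(a))|\geq q^{-R}$, so that $|\sum_{a\in E_n}\psi(P(a))|\geq q^{n-R-1}$. Detect squarefree $a$ by summing the M\"obius function over monic $m$ with $m^2\mid a$. The terms with $\deg m>R+2$ contribute at most $q^{n-R-2}$. There are at most $q^{R+3}$ other $m$, and the indicator function of $m^2\mid a$ is an average of functions $\psi(\Res(ab/m^2))$ with $b\in A$. So for some $b$ and $m$ with $\deg m\leq R+2$, the average of $\psi(P(a)+\Res(ab/m^2))$ over $t^n+A_{<n}$ has absolute value at least $q^{-2R-5}$.

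If $j\geq2$, this gives $\rk B\leq2^{j-1}(2R+5)$. All three statements follow, by subadditivity and Lemma~\ref{L:shrink}. If $j=1$ and $B=B_\theta$, it gives $\deg\{\theta+b/m^2\}<-n$, and we take $g=m^2$.
\end{proof}

From now on, we assume $Q\geq Cd^4$ and $n\geq Q^3$, with $C$ sufficiently large in terms of $c$. In particular, $N/Q\geq Q\geq Cd$. We fix the parameters
\begin{gather*}
R=\lceil3cdN\rceil,\qquad \Lambda=C_1R,\qquad R_0=\Big\lfloor\frac N{40C_1d}\Big\rfloor,\qquad \Lambda_0=C_1R_0,\\
\eta=\Big\lceil\frac{\Lambda+cN}Q\Big\rceil,\qquad\Theta=q^{d^2\eta}.
\end{gather*}
Then $\Lambda\ll dn/Q$ and $\eta\ll dN/Q$, so Lemma~\ref{L:weyl} applies with $R$ and with $R_0$. We will lose factors $\Theta^{O(1)}$, which include any factor $O(d)$. We can afford them because
\begin{equation}\label{E:theta}
\log_q\Theta\ll\frac{d^3N}Q\leq\frac N{Cd}.
\end{equation}

\subsection{The abelian case}

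In this subsection, $\fu=\F_q^r$ lies in a single weight $j$, and $r\leq2d$. For vectors we write $w^Q$ in place of $w^{(Q)}$. Then $a$ fixes $w\in T_j^r$ when $a^jw^Q-w\in(A+O_j)^r$, so
\begin{equation}\label{E:fourier}
\nu(w)=q^{-rN_j}\sum_{\alpha\in A_{<N_j}^r}\psi(-\Res(\alpha\cdot w))\;\E_a\psi(\Res(a^j\,\alpha\cdot w^Q)).
\end{equation}

Suppose that $\alpha\cdot w^Q$ is $M$-major, with $g$ as in the definition. We can write uniquely $g\alpha=\sum_{e=0}^{Q-1}t^e\beta_e^Q$ with $\beta_e\in A^r$. Then $\{g\alpha\cdot w^Q\}=\sum_et^e\{\beta_e\cdot w\}^Q$. In each of these sums, different terms involve exponents in different classes modulo $Q$. So every $\beta=\beta_e$ satisfies
\begin{equation}\label{E:cartier}
Q\deg\beta<N_j+M\quad\text{and}\quad Q\deg\{\beta\cdot w\}<-jn+M .
\end{equation}
Call $\beta\in A^r$ a \emph{relation} of $w$ if $\deg\beta\leq\eta$ and $\deg\{\beta\cdot w\}<\eta-N_j$. For $M\leq\Lambda$, any solution of \eqref{E:cartier} is a relation. Let $S(w)\subset k^r$ be the $k$-span of the relations, and let $s(w)$ be its dimension.

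\begin{lemma}\label{L:count}\
\begin{enumerate}
\item Let $\beta_1,\dots,\beta_s\in A^r$ be independent over $k$, and let $m_i$ be integers with $0\leq m_i\leq N_j-\deg\beta_i$. Then exactly $q^{rN_j-\sum m_i}$ elements $w\in T_j^r$ have $\deg\{\beta_i\cdot w\}<-m_i$ for all $i$.
\item At most $\Theta^{O(1)}q^{(r-s)N_j}$ elements $w\in T_j^r$ have $s(w)=s$.
\item Given $w$, at most $q^{s(w)N_j}$ elements $\alpha\in A_{<N_j}^r$ make $\alpha\cdot w^Q$ $\Lambda$-major. So there are at most $\Theta^{O(1)}q^{rN_j}$ such pairs $(\alpha,w)$.
\item We have $\nu(w)\leq2q^{-(r-s(w))N_j}$, and $\sum_w\nu(w)\leq\Theta^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\beta_i$ define a surjective homomorphism of compact groups $(k_\infty/A)^r\to(k_\infty/A)^s$, which preserves Haar measure. The conditions in (1) depend only on $w$ modulo $O_j^r$, and (1) follows. For (2), choose $s$ independent relations, in at most $q^{sr(\eta+1)}$ ways, and apply (1) with $m_i=N_j-\eta$.

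If $\alpha\cdot w^Q$ is $\Lambda$-major, then $\alpha$ lies in the $k$-span of $\{\beta^Q\mid\beta\in S(w)\}$. This space has dimension $s(w)$, so it projects injectively to some $s(w)$ of the coordinates. This gives (3). Then (4) follows from \eqref{E:fourier} and Lemma~\ref{L:weyl}(2), since $R\geq rN_j$.
\end{proof}

The $w$ whose entries are dependent over $\F_q$ have relations, and they make a genuine contribution to $\sum_w\nu(w)$, from the homomorphisms that are not surjective. The other $w$ with relations do not.

\begin{proposition}\label{P:degen}
Let $r\leq d$. The sum of $\nu(w)$, over the $w\in T_j^r$ with $s(w)>0$ whose entries are independent over $\F_q$, is at most $\Theta^{O(1)}q^{-R_0}$.
\end{proposition}

\begin{proof}
Write $S=S(w)$ and $s=s(w)$. Suppose first that at most $q^{sN_j-R_0}$ of the $\alpha$ make $\alpha\cdot w^Q$ $\Lambda_0$-major. Then \eqref{E:fourier}, Lemma~\ref{L:weyl}(2), and Lemma~\ref{L:count}(3) give $\nu(w)\leq3q^{-(r-s)N_j-R_0}$. These $w$ make an acceptable contribution, by Lemma~\ref{L:count}(2). So assume that there are more such $\alpha$, and that $w$ is fixed by some $a\in E_n$.

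We first find many unusually good relations. Let $\cB\subset S$ be the $\F_q$-space of solutions to \eqref{E:cartier} with $M=\Lambda_0$. Each of our $\alpha$ is determined by $g$ and the $Q$ elements $\beta_e\in\cB$. Hence
$$
Q\dim\cB\geq sN_j-R_0-\Lambda_0-1\geq sN_j-3\Lambda_0 .
$$
Put $V_i=S\cap A_{<i}^r$. Considering leading coefficients shows that $\dim V_{i+1}-\dim V_i\leq s$. Let $K=\lceil(N_j+\Lambda_0)/Q\rceil$, so that $\cB\subset V_K$, and let $K'=\lfloor K/4\rfloor$. Then
$$
sK-\dim\cB\leq\frac{(s+3)\Lambda_0}Q+s\leq\frac N{10Q}+d<\frac{K'}2 .
$$
Let $\cB'$ be the space of $\beta\in V_{K'}$ such that $\beta$ and $t^{K-K'}\beta$ both lie in $\cB$. We have
\begin{align}
\dim\cB'&\geq\dim V_{K'}-2(\dim V_K-\dim\cB)\notag\\
&\geq sK'-2(sK-\dim\cB)>(s-1)K'.\label{E:Bprime}
\end{align}
In particular, $\cB'$ spans $S$ over $k$. Take $\beta\in\cB'$ and put $x=\{\beta\cdot w\}$. By \eqref{E:cartier} we have $t^{K-K'}x\in\fm$, so $\{t^{K-K'}\beta\cdot w\}=t^{K-K'}x$. Now \eqref{E:cartier} for $t^{K-K'}\beta$, together with $Q(K-K')\geq\frac34(N_j+\Lambda_0)$, gives
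\begin{equation}\label{E:good}
Q\deg\beta\leq N_j/3\quad\text{and}\quad\deg(a^jx^Q)<-2N_j/3 .
\end{equation}

Suppose that $\beta^Q\notin S$ for some $\beta\in\cB'$. Pair $\beta^Q$ with $a^jw^Q-w\in(A+O_j)^r$. By \eqref{E:good}, we get $\deg\{\beta^Q\cdot w\}<-\lfloor2N_j/3\rfloor$. Apply Lemma~\ref{L:count}(1) to $\beta^Q$ together with $s$ independent relations. There are $\Theta^{O(1)}$ choices for these vectors, since $\beta$ is itself a relation. So there are at most $\Theta^{O(1)}q^{(r-s)N_j-2N_j/3}$ such $w$. By Lemma~\ref{L:count}(4), their contribution is acceptable.

In the remaining case, $\beta\mapsto\beta^Q$ maps $S$ into itself, and we will reach a contradiction. The reduced row echelon basis of $S$ is fixed by this map, so $S$ contains a nonzero $v\in\F_q^r$. By \eqref{E:Bprime} and $\dim V_{K'}\leq sK'$, the space $\cB'$ meets $A_{<K'}v$ in a nonzero vector $\beta=hv$. Put $z=v\cdot w\in T_j$. Then $z\neq0$, because the entries of $w$ are independent, and $a^jz^Q-z\in A+O_j$.

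With $x=\{hz\}$ as above, write $z=f+x/h$, where $hf\in A$. By \eqref{E:cartier} and \eqref{E:good}, both $x/h$ and $a^j(x/h)^Q$ have degree less than $-2N_j/3$. Hence so does $\{a^jf^Q-f\}$. Multiplying this by $h^Q$ gives a polynomial of negative degree, so $a^jf^Q-f\in A$. If $f$ had a pole of order $e\geq1$ at a finite place, then $a^jf^Q$ would have a pole there of order at least $Qe-j>e$, since $a$ is squarefree. So $f\in A$, and thus $z=x/h$. Therefore $a^jz^Q-z$ lies in $\fm\cap(A+O_j)=O_j$. But $\deg z\geq-N_j>-jN$, so \eqref{E:contract} gives $\deg(a^jz^Q-z)>\deg z\geq-N_j$. This is the contradiction.
\end{proof}

\subsection{Lie algebra computation}

In this subsection, $\fu$ has no weights larger than $j$. Then $\fu_j$ is central, and we put $\fu'=\fu/\fu_j$. We write elements of $T(\fu)$ as $u=(u',u_j)$, with $u'\in T(\fu')$.

Let $\alpha\colon\fu_j\to A_{<N_j}$ be $\F_q$-linear, and extend it $k_\infty$-linearly to $\fu_j\otimes k_\infty$. For $g\in U(\fm)$ and $\deg a\leq n$, put
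$$
P_{\alpha,g}(a)=\Res\alpha(\red(F_ag)_j).
$$
By Lemma~\ref{L:factor}, this is a homogeneous polynomial of degree $j$ in $a$. Let $B_{\alpha,g}$ be its top form on $A_{<n}$. Both depend only on the class of $g$ in $U(\fm)/U_0=T(\fu)$. Since $\fu_j$ is central,
\begin{equation}\label{E:central}
B_{\alpha,(u',u_j+w)}=B_{\alpha,(u',u_j)}+j!B_{\theta},\qquad\text{where }\theta=\alpha(w^{(Q)}).
\end{equation}
Let $\cE_\alpha$ be the set of $u'\in T(\fu')$ such that $\rk B_{\alpha,(u',u_j)}\leq\Lambda$ for \emph{some} $u_j$.

\begin{proposition}\label{P:lie}
If $\alpha$ does not vanish on $[\fu,\fu]_j$, then $|\cE_\alpha|\leq q^{-N/C_2}|T(\fu')|$, where $C_2$ depends only on $c$.
\end{proposition}

The forms $B_\theta$ are unchanged when a power of $t$ is moved from one variable to another. We will show that a commutator destroys this property.

\begin{proof}
Let $s\geq2$ be maximal such that $\alpha$ is nonzero on $\fu^{(s)}\cap\fu_j$. Choose $X_1,\dots,X_s\in\fu$, of weights $j_1,\dots,j_s$ with sum $j$, such that
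$$
f=\alpha\big([[\cdots[X_2,X_3],\dots,X_s],X_1]\big)\neq0 .
$$
(When $s=2$, the bracket is $[X_2,X_1]$.) Put
$$
b=\Big\lfloor\frac n{8(c+2)^2Q}\Big\rfloor,\qquad\omega=Qb,\qquad\kappa=(c+2)\omega,\qquad\ell=(c+2)^2\omega .
$$
Then $b\gg N$ and $\omega\gg n$, so $N_c\leq\omega$. Also $8\ell\leq n$. For $h_1,\dots,h_j\in A_{<\kappa}$, define
$$
D_g(h_1,\dots,h_j)=B_{\alpha,g}(t^{7\ell}h_1,t^{3\ell}h_2,t^{5\ell}h_3,\dots,t^{5\ell}h_j)-B_{\alpha,g}(t^{5\ell}h_1,\dots,t^{5\ell}h_j).
$$
By \eqref{E:central}, the form $D_g$ depends only on the image of $g$ in $T(\fu')$. If that image is in $\cE_\alpha$, then $\rk D_g\leq2\Lambda$.

Let $\sigma_1=-1$, let $\sigma_i=4$ for $i\geq3$, and choose $\sigma_2$ so that $\sum_i\sigma_i=0$. Define integers $M_i$ by
$$
QM_1=(5j_1-\sigma_1)\ell+\kappa,\qquad QM_i=(5j_i-\sigma_i)\ell\quad(i\geq2),
$$
and let $Z_i=t^{-M_i}A_{<b}\subset\fm$. We write $e^X$ for a Lie algebra element $X$ regarded as a group element. Given $g_0\in U(\fm)$ and $z_i^0,z_i^1\in Z_i$, put
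$$
g(\iota)=e^{z_1^{\iota_1}X_1}\cdots e^{z_s^{\iota_s}X_s}g_0\quad\text{for }\iota\in\{0,1\}^s,\qquad z_i=z_i^0-z_i^1 .
$$
We claim that
\begin{equation}\label{E:cube}
\sum_\iota(-1)^{|\iota|}D_{g(\iota)}=j_1(j-j_1)(j-2)!\,B_\theta,\qquad\text{where }\theta=ft^{5j\ell}(z_1\cdots z_s)^Q .
\end{equation}
The constant on the right is nonzero in $\F_q$, since $j<p$.

Assume the claim for the moment. If every $z_i$ is nonzero, then $-\kappa\leq\deg\theta\leq-\omega$. In that case $\rk B_\theta>2^{s+1}\Lambda$ on $A_{<\kappa}$. For otherwise, since $\Lambda\ll\omega/C$, Lemma~\ref{L:shrink} would give a nonzero $h\in A$ with $\deg h<\omega$ and $\deg\{h\theta\}<-\kappa$, whereas $\{h\theta\}=h\theta$. By subadditivity, if all $2^s$ elements $g(\iota)$ lie over $\cE_\alpha$, then some $z_i$ is $0$.

Choose $g_0\in T(\fu)$ and the $z_i^0,z_i^1$ uniformly and independently. Each $g(\iota)$ is uniform in $U(\fm)/U_0$. By $s$ applications of the Cauchy--Schwarz inequality, they all lie over $\cE_\alpha$ with probability at least $(|\cE_\alpha|/|T(\fu')|)^{2^s}$. This probability is at most $sq^{-b}$, which proves the proposition.

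It remains to prove \eqref{E:cube}. By Lemma~\ref{L:factor} and the choice of $s$, the function
$$
\Res\alpha\big(\red(e^{\xi_1X_1}\cdots e^{\xi_sX_s}g')_j\big)
$$
is a polynomial of total degree at most $s$ in $(\xi_1,\dots,\xi_s,g')$. So its mixed difference in $\xi_1,\dots,\xi_s$ is an $\F_q$-multilinear form $\Phi(\xi_1,\dots,\xi_s)$ that does not depend on $g'$. Thus
$$
\sum_\iota(-1)^{|\iota|}P_{\alpha,g(\iota)}(a)=\Phi(a^{j_1}z_1^Q,\dots,a^{j_s}z_s^Q).
$$
The top form of this polynomial is a sum of $j!$ terms, one for each way of assigning the $j$ variables to the $j$ factors of $a$. By multilinearity, we may assume that every $h_i$ and $z_i$ is a power of $t$. Each term is then $\Phi(t^{m_1},\dots,t^{m_s})$ for some integers $m_i$. Their sum $m$ is the same in all terms of both halves of $D$, and $t^m=t^{5j\ell}h_1\cdots h_j(z_1\cdots z_s)^Q$.

Fix an assignment. For a nonempty proper subset $J$ of $\{1,\dots,s\}$, put $m_J=\sum_{i\in J}m_i$ and $\sigma_J=\sum_{i\in J}\sigma_i$. Our choices give
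$$
|m_J-(\sigma_J+2\tau_J)\ell|\leq c\kappa+c\omega<\ell-N_c .
$$
Here $\tau_J=0$ in the second half of $D$. In the first half, $\tau_J\in\{0,\pm1\}$ is the indicator that $h_1$ is assigned to a factor indexed by $J$, minus the same indicator for $h_2$.

Let $J_0=\{2,\dots,s\}$. For $J\neq\{1\},J_0$, we have $\sigma_J\geq3$ if $2\notin J$, and $\sigma_J\leq-3$ if $2\in J$. Also $\sigma_{\{1\}}=-1=-\sigma_{J_0}$ and $\tau_{\{1\}}=-\tau_{J_0}$. So $|m_J|>N_c$ for all $J$. For $J\neq\{1\},J_0$, the number $m_J$ is negative exactly when $2\in J$. For the two remaining sets, there are two cases:
$$
\text{(I)}\quad m_{\{1\}}<0<m_{J_0},\qquad\qquad\text{(II)}\quad m_{J_0}<0<m_{\{1\}} .
$$
Case (II) occurs exactly when $\tau_{\{1\}}=1$. This happens for $j_1(j-j_1)(j-2)!$ assignments in the first half of $D$, and for none in the second. So it is enough to show that $\Phi$ depends only on $m$ and the case, and that its value in case (II) exceeds its value in case (I) by $\Res(ft^m)$.

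Extend scalars to $\F_q[\epsilon_1,\dots,\epsilon_s]/(\epsilon_i^2)$. Put $x_i=\epsilon_it^{m_i}X_i$ and $g=e^{x_1}\cdots e^{x_s}$. Then $\Phi$ is the coefficient of $\epsilon_1\cdots\epsilon_s$ in $\Res\alpha(\red(g)_j)$. The Lie algebra generated by the $x_i$ over $\F_q$ is graded by the nonempty subsets of $\{1,\dots,s\}$. Components with overlapping indices commute, so the component indexed by the whole set is central. There is a unique factorization $g=g_+e^Wg_-$, where $W$ is in this central component and $g_\pm$ is supported on the proper $J$ with $\pm m_J>0$. Here $W=\epsilon_1\cdots\epsilon_st^mW_0$, and $W_0\in\fu_j$ depends only on the case. Since $g_+$ has coordinates in $A$ and $g_-$ has coordinates in $O_c$, we have $\Phi=\Res(t^m\alpha(W_0))$.

In case (I), write $g_+=g_+'e^Y$, where $Y$ is the $J_0$-component of $g_+$, and write $g_-=e^{x_1}g_-'$. Then $g_+'$ is supported on sets not containing $2$. The element $g_-'$ is supported on proper sets that contain $2$ and differ from $J_0$. (It has no central component, because $g_-$ has no $J_0$-component.) Now
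$$
g=g_+'e^Ye^We^{x_1}g_-'=(g_+'e^{x_1})\,e^{W+[Y,x_1]}\,(e^Yg_-'),
$$
and the right side is the factorization for the signs of case (II). So passing from (I) to (II) adds $[Y,x_1]$ to $W$.

To find $Y$, set $\epsilon_1=0$ and $v=e^{x_3}\cdots e^{x_s}$. Then $g=v\cdot v^{-1}e^{x_2}v$ is the unique way to write $g$ as an element supported on sets not containing $2$, times an element supported on sets containing $2$. So $Y$ is the $J_0$-component of $v^{-1}e^{x_2}v$, which is $[\cdots[x_2,x_3],\dots,x_s]$. Hence $\Phi$ increases by $\Res(ft^m)$, as required.
\end{proof}

\subsection{Counting fixed points}

For a graded Lie algebra $\fu$, put
$$
\Err(\fu)=\sum_{u\in T^*(\fu)}\Big|\nu(u)-\frac1{|T(\fu)|}\Big| .
$$

\begin{theorem}\label{T:count}
If $\dim\fu\leq d$, then $\Err(\fu)\leq\Theta^{O(1)}(q^{-R_0/2}+q^{-N/C_2})$.
\end{theorem}

\begin{proof}
We have $\Err(0)=0$. Let $j$ be the largest weight of $\fu$, and let $\fu'=\fu/\fu_j$. As there are at most $c$ weights, it suffices to show that
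\begin{equation}\label{E:induct}
\Err(\fu)\leq\Theta^{O(1)}\big(\Err(\fu')+q^{-R_0/2}+q^{-N/C_2}\big).
\end{equation}
We pass through $\fu''=\fu/[\fu,\fu]_j$. This is the product of $\fu'$ and an abelian algebra $\F_q^r$ of weight $j$. Note that $|T(\fu)|q^{-R}\leq q^{-N}$, which is negligible in \eqref{E:induct}.

First we treat $\fu''$. Let $(u',w)\in T(\fu')\times T_j^r$. The indicator that $a$ fixes $u'$ is an average of functions $\psi(P(a))$, with $P$ of degree less than $j$. Expand the indicator that $a$ fixes $w$ as in \eqref{E:fourier}. If $s(w)=0$, then every term with $\alpha\neq0$ has average at most $q^{-R}$, by Lemmas~\ref{L:weyl}(2) and~\ref{L:count}(3). So
$$
|\nu(u',w)-q^{-rN_j}\nu(u')|\leq q^{-R}.
$$
These $w$ contribute at most $\Err(\fu')+q^{-N}$ to $\Err(\fu'')$.

The pairs with $s(w)>0$ have uniform measure at most $\Theta^{O(1)}q^{-N_j}$, by Lemma~\ref{L:count}(2). To bound their total mass under $\nu$, let $W_i(a)$ be the $\F_q$-space of points fixed by $a$ for the one dimensional algebra of weight $i$. Given the parts of $u$ of lower weight, the fixed point equation for $u_i$ is affine linear, with kernel $\fu''_i\otimes W_i(a)$. So $a$ fixes at most $\max_i|W_i(a)|^d$ points of $T(\fu'')$. Lemma~\ref{L:count}(4), with $r=2d$, gives $\E_a|W_i(a)|^{2d}\leq\Theta^{O(1)}$. By Proposition~\ref{P:degen}, the proportion of $a$ that fix some $(u',w)\in T^*(\fu'')$ with $s(w)>0$ is at most $\Theta^{O(1)}q^{-R_0}$. By the Cauchy--Schwarz inequality, the average number of such fixed points is at most $\Theta^{O(1)}q^{-R_0/2}$. Therefore
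\begin{equation}\label{E:step1}
\Err(\fu'')\leq\Err(\fu')+\Theta^{O(1)}q^{-R_0/2}.
\end{equation}

Now we compare $\fu$ with $\fu''$. Put $m=\dim\fu_j$. For $u=(u',u_j)\in T(\fu)$, we have
$$
\nu(u)=q^{-mN_j}\sum_\alpha\psi(-\Res\alpha(u_j))\,I(\alpha,u),\qquad
I(\alpha,u)=\E_a\big(\mathbf 1_{a\text{ fixes }u'}\,\psi(P_{\alpha,u}(a))\big),
$$
where $\alpha$ runs over the linear maps $\fu_j\to A_{<N_j}$. The $\alpha$ that vanish on $[\fu,\fu]_j$ contribute exactly $\nu(u'')|T(\fu'')|/|T(\fu)|$, where $u''$ is the image of $u$. Also $u\in T^*(\fu)$ if and only if $u''\in T^*(\fu'')$. Hence
$$
\Err(\fu)\leq\Err(\fu'')+q^{-mN_j}\sum_\alpha\sum_{u\in T^*(\fu)}|I(\alpha,u)|,
$$
where the sum is now over the $\alpha$ that do not vanish on $[\fu,\fu]_j$.

The terms with $|I(\alpha,u)|<q^{-R}$ contribute at most $q^{-N}$. In the other terms $B_{\alpha,u}$ is $R$-biased, so $u'\in\cE_\alpha$ by Lemma~\ref{L:weyl}(1). Let $M(\alpha)$ be the number of $w\in\fu_j\otimes T_j$ for which $\alpha(w^{(Q)})$ is $\Lambda$-major. By \eqref{E:central} and Lemma~\ref{L:weyl}(3), at most $M(\alpha)$ values of $u_j$ occur with any given $\alpha$ and $u'$. Since $|I(\alpha,u)|\leq\nu(u')$, these terms contribute at most
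$$
q^{-mN_j}\sum_\alpha M(\alpha)\sum_{u'\in\cE_\alpha\cap T^*(\fu')}\nu(u')\leq\Theta^{O(1)}\big(q^{-N/C_2}+\Err(\fu')\big),
$$
by Proposition~\ref{P:lie} and Lemma~\ref{L:count}(3). With \eqref{E:step1}, this proves \eqref{E:induct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mom}]
By Theorem~\ref{T:trans}, the moment is $\sum_{u\in T^*}\nu(u)$. Each form $\lambda$ in the definition of $T^*$ excludes a proportion $q^{-N_j}$ of $T$, and there are fewer than $q^d$ forms. So the moment differs from $1$ by at most
$$
q^{d-N_1}+\Err(\fu)\leq\Theta^{O(1)}\big(q^{-R_0/2}+q^{-N/C_2}\big).
$$
We have $R_0\gg N/d$. By \eqref{E:theta}, once $C$ is large enough in terms of $c$, the right side is at most $q^{-N/(Cd)}\leq q^{-n/(CdQ)}$.
\end{proof}

\end{document}
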